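\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}[1]{\overline{M(#1)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The isomorphism problem for perfectoid fields]{The isomorphism problem for algebraically closed perfectoid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
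We show that the separable complete algebraically closed immediate extensions of $\Cp$ are as hard to classify as countable graphs, and that one of them has no continuous endomorphism other than the identity.
\end{abstract}

\maketitle

\section{Introduction}

A non-archimedean normed field $K$ has two classical invariants, its residue field and its value group $|K^\times|$. An extension of $K$ is \emph{immediate} if it enlarges neither. Suppose that $K$ is complete and algebraically closed. When the residue characteristic is a prime $p$, this means that $K$ is an algebraically closed perfectoid field. One would like to classify such fields, as Steinitz classified abstract algebraically closed fields. Kaplansky \cite{Kap} did so for those that are spherically complete: they are determined by the residue field, the value group and the norm on the prime field (see also \cite{Poo}). But fields such as $\Cp$, its tilt and the untilts of its tilt are separable as metric spaces, and hence not spherically complete. This leaves the problem of classifying the complete algebraically closed fields between a field like $\Cp$ and its spherical completion.

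The obvious invariants are known to be insufficient. Matignon and Reversat \cite{MR} found non-surjective continuous endomorphisms of the completed algebraic closure of $\Ff_p((t))$. Kedlaya and Temkin \cite{KT} used such endomorphisms to answer a question of Fargues and Fontaine, showing that an untilt of $\Cp^\flat$ need not be isomorphic to $\Cp$. Temkin \cite{Tem} developed a topological transcendence degree, which behaves well in residue characteristic zero but is not additive in residue characteristic $p$. First-order logic sees no difference between these fields beyond their characteristics \cite{Rob}. None of this excludes a classification by finer invariants, and we know of no earlier determination of the complexity of the problem.

We show that it is as complicated as it could be. Let $C$ be any separable algebraically closed perfectoid field, for instance $\Cp$. To each countable graph $G$ we attach, in a Borel manner, a separable complete algebraically closed immediate extension $C_G$ of $C$. Isomorphic graphs give fields which are isometrically isomorphic over $C$. Non-isomorphic graphs give fields which are not isomorphic as topological fields, and neither are their tilts (Theorem~\ref{thm:main}). So the isomorphism relation is Borel complete in the sense of Friedman and Stanley \cite{FS}, even with the residue field and the value group fixed. In particular, it is not a Borel relation.

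The same method gives an extension of $C$ of the same kind whose only continuous endomorphisms are the identity and, in characteristic $p$, the powers of Frobenius (Theorem~\ref{thm:rigid}). There is then a Fargues--Fontaine curve whose closed points have pairwise non-isomorphic residue fields, as topological fields. There is also a countable algebraically closed valued field with no non-trivial automorphism. The analogous question for non-archimedean real closed fields, asked by Enayat, was answered by Marker and Steinhorn \cite{MS}; see also \cite{Lange}.

The invariants we use come from divergent series. In characteristic $p$, if $|a|>1$, then $a^{1/p}+a^{1/p^2}+\cdots$ has a sum in the spherical completion which is well defined modulo integral elements. As in Abhyankar's example \cite{Abh}, this sum is represented by a root of $X^p-X=a$. If the terms are given generic coefficients in $\Ff_p$, the sum may or may not be represented in a given complete algebraically closed field. The elements $a$ for which it is represented form a subspace that every isomorphism must respect, and we show that such subspaces can be prescribed. Marking subspaces by generic elements of a completion goes back to Corner's work on abelian groups \cite{Cor}. Laskowski and Ulrich \cite{LU} use this device, together with free covers, to build Borel reductions between classes of modules, and we rely on their theorem about vector spaces with four subspaces. What is needed in addition is control over the whole algebraic closure of the elements that we adjoin. Tilting then carries the result to mixed characteristic.

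Two questions remain. Our fields are obtained by adjoining infinitely many elements, so we say nothing about extensions of finite topological transcendence degree, such as the untilts of $\Cp^\flat$. In residue characteristic zero we prove Borel completeness using a residue field of infinite transcendence degree (Proposition~\ref{prop:zero}), and we do not know whether a smaller one would do.

Section~\ref{sec:val} collects the valuation theory we need. Section~\ref{sec:tests} introduces the invariants and shows how to prescribe them. The reduction from graphs is built in Section~\ref{sec:red}. In Section~\ref{sec:cons} we draw consequences, construct rigid fields and treat residue characteristic zero.

\section{Some valuation theory}\label{sec:val}

All norms on fields are multiplicative and non-archimedean, and they are non-trivial unless we say otherwise. The word ``separable'' always has its topological meaning.

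Until Section~\ref{sec:untilt} we fix a separable complete algebraically closed field $C$ of characteristic $p>0$. Its residue field is countable. By lifting a transcendence basis and taking the algebraic closure, we find a trivially normed subfield $k\subseteq C$ which maps isomorphically onto the residue field. We also fix a countable dense algebraically closed subfield $K_0\subseteq C$ containing $k$, and a maximal immediate extension $L$ of $C$. We write $\Oo$ for the ring of integers of $L$ and $\res:\Oo\to k$ for the residue map.

\subsection{Automorphisms}

\begin{defn}
An \emph{admissible} field is an algebraically closed field $F$ with $K_0\subseteq F\subseteq L$. We write $\widehat F$ for its closure in $L$, and $\Aut(L/F)$ for the group of isometric automorphisms of $L$ over $F$.
\end{defn}

The field $\widehat F$ is a complete algebraically closed immediate extension of $C$. It is separable if $F$ is countable.

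\begin{fact}\label{fact:kap}
The field $L$ is algebraically closed and spherically complete. Every isometric isomorphism between subfields of $L$ containing $K_0$ extends to an isometric automorphism of $L$.
\end{fact}

For the last assertion, first extend the isomorphism to the algebraic closures, using the conjugacy of the extensions of a valuation. Then use the uniqueness of the maximal immediate extension of an algebraically closed valued field \cite[Theorem~5]{Kap}.

The next lemma is a form of the standard perturbation argument; compare \cite[Section~3.1]{Tem}. We put $\dist(z,F)=\inf_{a\in F}|z-a|$.

\begin{lem}\label{lem:move}
Let $F$ be admissible and let $z,\epsilon\in L$ satisfy $|\epsilon|\leq\dist(z,F)$. Then some $\sigma\in\Aut(L/F)$ sends $z$ to $z+\epsilon$.
\end{lem}

\begin{proof}
We may assume $z\notin F$. As $L/F$ is immediate, the infimum $\dist(z,F)$ is not attained. So $|z+\epsilon-a|=|z-a|\neq0$ for all $a\in F$. Since polynomials over $F$ split into linear factors, $z\mapsto z+\epsilon$ defines an isometric isomorphism $F(z)\to F(z+\epsilon)$. Now apply Fact~\ref{fact:kap}.
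\end{proof}

\subsection{Polar parts}

Let $M=L/\Oo$ and write $\bar x$ for the class of $x\in L$. The formula
\[\nu(\bar x)=\log\max\{1,|x|\}\]
defines an ultrametric norm on the group $M$. A Cauchy sequence in $M$ gives a decreasing sequence of balls in $L$, so $M$ is complete.

For admissible $F$, let $M(F)$ be the image of $F$ in $M$ and let $\cl F$ be its closure. Note that $M(\widehat F)=M(F)$. We have $\bar z\in\cl F$ exactly when $\dist(z,F)\leq1$, and the distance equals $1$ if moreover $\bar z\notin M(F)$. The group $\Aut(L/F)$ acts isometrically on $M$, so it fixes $\cl F$ pointwise.

The Frobenius $\phi$ acts bijectively on $M$, and its inverse $\pi$ satisfies $\nu(\pi a)=\nu(a)/p$. Let $k((\pi))$ be the division ring of Laurent series $\sum c_n\pi^n$, with $\pi c=c^{1/p}\pi$ for $c\in k$. By completeness, $M$ is a left vector space over $k((\pi))$, and
\[\nu(da)=p^{-\ord(d)}\nu(a)\qquad(d\in k((\pi)),\ a\in M).\]
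In particular, the action is jointly continuous. We use three division subrings:
\[Q=\Ff_p(\pi),\qquad E=\Ff_p((\pi)),\qquad D=\{\ell^{-1}m:\ell,m\in k[\phi],\ \ell\neq0\}.\]
Here $k[\phi]$ is the ring of additive polynomials over $k$. It is Euclidean on both sides, so $D$ is its division ring of fractions. Both $Q$ and $D$ are countable, and both $Q$ and $E$ are commutative.

A non-zero additive polynomial is surjective on every admissible $F$. Hence $M(F)$ is a $D$-subspace of $M$, and $\cl F$ is a $k((\pi))$-subspace. The action of $\Aut(L/K_0)$ on $M$ is $k((\pi))$-linear.

\begin{rem}\label{rem:DE}
We have $D\cap E=Q$. Indeed, suppose that $\ell e=m$ with $e\in E$, $\ell,m\in k[\phi]$ and $\ell\neq0$. Choose an $\Ff_p$-linear map $k\to\Ff_p$ which does not kill all coefficients of $\ell$. Applying it to the coefficients gives $\ell_0e=m_0$ with $\ell_0,m_0\in\Ff_p[\phi]$ and $\ell_0\neq0$.
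\end{rem}

\subsection{Linear and algebraic dependence}

On $\cl F$, algebraic dependence over $F$ is controlled by linear algebra over $D$. The appearance of additive polynomials is familiar from Kaplansky's study of pseudo-convergent sequences \cite{Kap}. We deduce what we need from the following theorem of Artin \cite[VI, Theorem~12.1]{Lang}: if a non-zero polynomial vanishes on a subgroup of $k^n$, then so does a non-zero additive polynomial $\sum_i\ell_i(X_i)$.

\begin{prop}\label{prop:dep}
Let $F$ be admissible. Let $(z_i)_i$ be a countable family in $L$ whose classes lie in $\cl F$ and are $D$-linearly independent modulo $M(F)$. Put $F'=F((z_i)_i)^\alg$.
\begin{enumerate}
\item We have $M(F')\cap\cl F=M(F)\oplus\bigoplus_iD\bar z_i$.
\item For every family $(\epsilon_i)_i$ in $\Oo$, some $\sigma\in\Aut(L/F)$ sends each $z_i$ to $z_i+\epsilon_i$.
\end{enumerate}
\end{prop}

\begin{proof}
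(1) The right side is contained in the left side. For the converse, it suffices to prove the following: if $w_1,\ldots,w_n$ are algebraically dependent over $F$ and have classes in $\cl F$, then these classes are $D$-linearly dependent modulo $M(F)$.

If $\bar w\in\cl F$ and $\sigma\in\Aut(L/F)$, then $\sigma w-w\in\Oo$. Put $\chi_w(\sigma)=\res(\sigma w-w)$. Since $\Aut(L/F)$ acts trivially on the residue field, $\chi_w$ is a homomorphism $\Aut(L/F)\to k$, and it is zero when $w\in F+\Oo$. If $\bar w\notin M(F)$, then $\chi_w\neq0$, by Lemma~\ref{lem:move} with $\epsilon=1$. Also, $\chi_w$ is additive in $w$, and $\chi_{\ell(w)}=\ell\circ\chi_w$ for $\ell\in k[\phi]$.

Let $P$ be a non-zero polynomial over $F$ vanishing at $w=(w_1,\ldots,w_n)$. Multiply $P(w+X)$ by a scalar so that it has coefficients in $\Oo$ and non-zero reduction. It vanishes at $\sigma w-w$ for every $\sigma\in\Aut(L/F)$. So its reduction vanishes on the image of $(\chi_{w_1},\ldots,\chi_{w_n})$, which is a subgroup of $k^n$. Artin's theorem gives $\ell_i\in k[\phi]$, not all zero, with $\sum_i\ell_i\circ\chi_{w_i}=0$. This means that $\sum_i\ell_i\bar w_i\in M(F)$.

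(2) Index the family by $\Nn$ or by an initial segment of it, and put $F_n=F(z_0,\ldots,z_{n-1})^\alg$. Suppose that $\sigma_n\in\Aut(L/F)$ sends $z_i$ to $z_i+\epsilon_i$ for all $i<n$. As $\sigma_n$ fixes $\bar z_n$, we have $\sigma_n^{-1}(z_n+\epsilon_n)=z_n+\epsilon$ for some $\epsilon\in\Oo$. By (1), $\bar z_n\notin M(F_n)$, so $\dist(z_n,F_n)=1$. Lemma~\ref{lem:move} gives $\sigma'\in\Aut(L/F_n)$ with $\sigma'z_n=z_n+\epsilon$. Put $\sigma_{n+1}=\sigma_n\sigma'$. It agrees with $\sigma_n$ on $F_n$ and sends $z_n$ to $z_n+\epsilon_n$. The restrictions $\sigma_n|_{F_n}$ glue to an isometric embedding of $F'$ in $L$, which extends by Fact~\ref{fact:kap}.
\end{proof}

\section{Tests}\label{sec:tests}

\subsection{The invariants}

\begin{defn}
A \emph{test} is a pair $\tau=(\theta_1,\theta_2)$ of elements of $E\setminus Q$. For admissible $F$, we put
\[R_\tau(F)=\{a\in M(F):\theta_1a\in M(F)\text{ and }\theta_2a\in M(F)\}.\]
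\end{defn}

Since $E$ is commutative, $R_\tau(F)$ is a $Q$-subspace of $M(F)$.

\begin{lem}\label{lem:inv}
Let $F$ and $F'$ be admissible. A continuous field homomorphism $\sigma:\widehat F\to\widehat{F'}$ induces an injective $Q$-linear map $M(F)\to M(F')$. This map sends $R_\tau(F)$ into $R_\tau(F')$ for every test $\tau$.
\end{lem}

\begin{proof}
By continuity, $|x|<1$ implies $|\sigma x|<1$. Hence there is $\gamma>0$ with $|\sigma x|=|x|^\gamma$ for all $x$. So $\sigma$ induces an additive map $M(F)\to M(F')$ which multiplies $\nu$ by $\gamma$. This map commutes with $\phi$, so it is $Q$-linear. Suppose that $a$ and $b=\theta a$ lie in $M(F)$, where $\theta\in E$. Then $b=\lim_n\theta^{(n)}a$, where $\theta^{(n)}\in Q$ is the $n$-th truncation of $\theta$. Therefore $\sigma b=\lim_n\theta^{(n)}\sigma a=\theta\sigma a$.
\end{proof}

\subsection{Generic tests}

A \emph{form} is a map $u:E\to M$ given by a finite sum
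\[u(\eta)=\sum_sd_s\,\eta\,a_s,\qquad d_s\in k((\pi)),\ a_s\in M.\]
We call the $d_s$ its coefficients and the $a_s$ its vectors. Forms are additive and continuous. A form is \emph{degenerate} if it vanishes on a neighborhood of $0$.

\begin{lem}\label{lem:moore}
Suppose that $u(\eta)=\sum_sd_s\eta a_s$ is degenerate. Then all the $d_s$ are zero in each of the following cases:
\begin{enumerate}
\item the $a_s$ are linearly independent over $E$;
\item the $a_s$ are linearly independent over $Q$ and the $d_s$ lie in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be $k((\pi))$ in the first case and $D$ in the second. By Remark~\ref{rem:DE}, in both cases the $a_s$ are linearly independent over $\Delta\cap E$. The automorphism $\alpha(d)=\pi^{-1}d\pi$ of $\Delta$ raises the coefficients of a series to the $p$-th power, so its fixed ring is $\Delta\cap E$.

Consider the tuples $(e_s)_s$ in $\Delta$ such that $\sum_se_s\pi^ma_s=0$ for all large $m$. They form a left $\Delta$-space which is stable under $\alpha$ and contains $(d_s)_s$. Suppose that this space is not zero. Pick a non-zero element $e$ of minimal support, scaled so that one coordinate is $1$. Then $\alpha(e)-e$ has smaller support, so it is zero. Thus all $e_s$ lie in $\Delta\cap E$. They commute with $\pi$, so $\sum_se_sa_s=0$, a contradiction.
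\end{proof}

\begin{defn}\label{def:gen}
Let $F$ be a countable admissible field and $T$ a countable set of tests. Let $\Delta$ be the subring of $k((\pi))$ generated by $D$ and the entries of the tests in $T$. Let $N$ be the $\Delta$-submodule of $M$ generated by $M(F)$. A test $(\theta_1,\theta_2)$ is \emph{generic over $(F,T)$} if the following hold for all $m,m'\in N$ and all forms $u_1,u_2,u_1',u_2'$ with coefficients in $\Delta$ and vectors in $N$.
\begin{itemize}
\item[(G1)] If $u_1(\theta_1)+u_2(\theta_2)=m$, then $u_1$ and $u_2$ are degenerate.
\item[(G2)] If $\{i,j\}=\{1,2\}$ and
\[\theta_i\bigl(m+u_1(\theta_1)+u_2(\theta_2)\bigr)=m'+u_1'(\theta_1)+u_2'(\theta_2),\]
then $u_j$ is degenerate.
\end{itemize}
\end{defn}

A test which is generic over $(F,T)$ is also generic over $(F_1,T)$ for every admissible $F_1\subseteq F$.

\begin{lem}
Generic tests over $(F,T)$ exist.
\end{lem}

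\begin{proof}
There are countably many equations to consider, and each defines a closed subset of $E^2$. By the Baire category theorem, it suffices to show that an equation which holds on a non-empty open set satisfies the stated conclusion.

For (G1), add a small $\eta$ to $\theta_1$ or to $\theta_2$ and subtract. This gives $u_1(\eta)=u_2(\eta)=0$. For (G2), add a small $\zeta$ to $\theta_i$ and a small $\eta$ to $\theta_j$, and take the mixed second difference. Every term except $\theta_iu_j(\theta_j)$ depends on at most one of the two variables. So we obtain $\zeta u_j(\eta)=0$, and $u_j$ is degenerate.
\end{proof}

\subsection{Prescribing the invariants}

Every non-zero element of $\Ff_p[\phi]$ acts bijectively on $L/k$. So $L/k$ is a $Q$-vector space, and $F/k$ is a subspace for every admissible $F$. We fix a $Q$-linear section $\beta:M\to L/k$ of the projection.

\begin{defn}
Let $F$ be admissible, $\tau=(\theta_1,\theta_2)$ a test, and $W\subseteq M(F)$ a $Q$-subspace. We write $F[\tau,W]$ for the smallest admissible field $F'\supseteq F$ such that $F'/k$ contains $\beta(\theta_1W)$ and $\beta(\theta_2W)$.
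\end{defn}

If $(a_s)_s$ is any basis of $W$, then $F[\tau,W]$ is the algebraic closure of the field generated over $F$ by representatives of the $\beta(\theta_ia_s)$. It is countable if $F$ is.

Call a $Q$-subspace $W\subseteq M$ \emph{thin} if it does not contain $M(K_0)$, and \emph{free} if the map $E\otimes_QW\to M$ is injective. Both properties pass to subspaces.

\begin{prop}\label{prop:step}
Let $\tau=(\theta_1,\theta_2)$ be generic over $(F,T)$. Let $W\subseteq M(F)$ be a thin free $Q$-subspace with basis $(a_s)_s$, and put $F'=F[\tau,W]$.
\begin{enumerate}
\item The elements $\theta_ia_s$ of $\cl F$ are $D$-linearly independent modulo $M(F)$.
\item We have $R_\tau(F')=W$.
\item If $\rho\in T$ and $R_\rho(F)$ is thin, then $R_\rho(F')=R_\rho(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from (G1) and Lemma~\ref{lem:moore}. By Proposition~\ref{prop:dep}, the elements of $M(F')\cap\cl F$ are therefore exactly the finite sums
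\begin{equation}\label{eq:shape}
m+\sum_{i,s}d_{is}\theta_ia_s,\qquad m\in M(F),\ d_{is}\in D.
\end{equation}
Recall also that $\cl F$ is stable under $E$. We first compute the invariants inside $\cl F$, and then show that they have no other elements.

\smallskip
\emph{Step 1: $R_\tau(F')\cap\cl F=W$.} Clearly $W\subseteq R_\tau(F')$. Let $b\in R_\tau(F')\cap\cl F$. Then $b$, $\theta_1b$ and $\theta_2b$ all have the shape \eqref{eq:shape}. Write $b=m+u_1(\theta_1)+u_2(\theta_2)$, where $u_i(\eta)=\sum_sd_{is}\eta a_s$. By (G2) applied to $\theta_1b$ and to $\theta_2b$, both $u_2$ and $u_1$ are degenerate. By Lemma~\ref{lem:moore} they are zero, so $b\in M(F)$.

Now write $\theta_1b=m'+\sum_{i,s}d'_{is}\theta_ia_s$. By (G1), the form
\[\eta\mapsto\eta b-\sum_sd'_{1s}\eta a_s\]
is degenerate. By Lemma~\ref{lem:moore}(2), $b$ and the $a_s$ are linearly dependent over $Q$. That is, $b\in W$.

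\smallskip
\emph{Step 2: $R_\rho(F')\cap\cl F=R_\rho(F)$ for $\rho\in T$.} One inclusion is clear. Let $b\in R_\rho(F')\cap\cl F$ be given by \eqref{eq:shape}, and let $\theta$ be an entry of $\rho$. Write $\theta b=m'+\sum_{i,s}d'_{is}\theta_ia_s$. Then
\[\sum_{i,s}(\theta d_{is}-d'_{is})\,\theta_ia_s=m'-\theta m.\]
The coefficients lie in the ring $\Delta$ of Definition~\ref{def:gen}, and the right side lies in $N$. Since $W$ is free, (G1) and Lemma~\ref{lem:moore}(1) give $\theta d_{is}=d'_{is}$ for all $i$ and $s$. As $\theta\notin D$ by Remark~\ref{rem:DE}, all $d_{is}$ and $d'_{is}$ vanish. So $b$ and $\theta b$ lie in $M(F)$.

\smallskip
\emph{Step 3: if $\rho$ is any test and $R_\rho(F')$ is thin, then $R_\rho(F')\subseteq\cl F$.} Enumerate representatives of the $\beta(\theta_ia_s)$ as $z_0,z_1,\ldots$ and put $F_n=F(z_0,\ldots,z_{n-1})^\alg$, so that $F'=\bigcup_nF_n$. By (1) and Proposition~\ref{prop:dep}, we have $\bar z_n\in\cl F$ and $\bar z_n\notin M(F_n)$. It suffices to prove the following statement by induction on $n$.
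\begin{quote}
If $b\in M(F_n)$, and $\theta b\in M(F_n)+\cl F$ for both entries $\theta$ of $\rho$, then $b\in\cl F$.
\end{quote}
This is trivial for $n=0$. Let $x\in F_{n+1}$, put $b=\bar x$, and suppose that $\theta b\in c_\theta+\cl F$ with $c_\theta\in M(F_{n+1})$, for both entries $\theta$ of $\rho$.

Assume first that $r=\dist(x,F_n)>1$. Let $\delta\in K_0$ with $|\delta|\leq r$. By Lemma~\ref{lem:move}, some $\sigma\in\Aut(L/F_n)$ sends $x$ to $x+\delta$. Since $F_{n+1}$ has transcendence degree one over $F_n$, it is the algebraic closure of $F_n(x)=F_n(x+\delta)$. So $\sigma$ preserves $F_{n+1}$. It also fixes $\cl F$ pointwise, and therefore
\[\theta\bar\delta=\sigma(\theta b)-\theta b=\sigma c_\theta-c_\theta\in M(F_{n+1}).\]
Hence $\bar\delta\in R_\rho(F')$. For every $a\in M(K_0)$ and all large $j$, the element $\pi^ja$ is of this form $\bar\delta$. So $R_\rho(F')$ contains $M(K_0)$, contrary to the assumption that it is thin.

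Thus $b\in\cl{F_n}$. Then $\theta b$ and $c_\theta$ lie in $\cl{F_n}$ as well. By Proposition~\ref{prop:dep}, applied to $F_n$ and $z_n$, we can write $b=b'+d\bar z_n$ and $c_\theta=c'_\theta+d_\theta\bar z_n$, with $b',c'_\theta\in M(F_n)$ and $d,d_\theta\in D$. As $\bar z_n$ lies in the $k((\pi))$-subspace $\cl F$, we get $\theta b'\in c'_\theta+\cl F$. By induction $b'\in\cl F$, and so $b\in\cl F$.

\smallskip
Finally, $M(K_0)\subseteq\cl F$. So Steps 1 and 2 show that $R_\tau(F')$ is thin, and that $R_\rho(F')$ is thin for $\rho$ as in (3). Step 3 applies to both, and this gives (2) and (3).
\end{proof}

\section{Borel reductions}\label{sec:red}

By a \emph{configuration} we mean a $Q$-vector space $V$ with four subspaces $V_1,\ldots,V_4$, whose underlying set is a fixed countable set $\{e_0,e_1,\ldots\}$. Configurations form a standard Borel space, as do graphs on $\Nn$. We use the following case of a theorem of Laskowski and Ulrich, which holds over any countable ring \cite[Corollary~1.9]{LU}.

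\begin{fact}\label{fact:LU}
There is a Borel map from graphs on $\Nn$ to configurations such that two graphs are isomorphic if and only if their images are isomorphic.
\end{fact}

The closed subfields of a separable complete field carry the Effros Borel structure. So a family of closed subfields is Borel if, for every open set $O$, the set of parameters whose field meets $O$ is Borel.

\subsection{A field with many automorphisms}

Proposition~\ref{prop:step} lets us mark subspaces of $M$. We also need isomorphic configurations to give isomorphic fields. An isometric automorphism over $C$ preserves the leading term of every element, so it cannot simply permute a basis. We therefore present each configuration as a quotient of one fixed space, on which transformations close to the identity will be enough.

Fix $t\in K_0$ with $|t|>1$. The set $\Ff_p[[\pi]]\,\bar t$ is uncountable and contained in $\cl{K_0}$, whereas $M(K_0)$ and $D$ are countable. So we can choose $w_0,w_1,\ldots\in L$ whose classes lie in this set and are $D$-linearly independent modulo $M(K_0)$. Put
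\[x_n=tw_{2n},\qquad y_n=tw_{2n+1},\qquad K_1=K_0(x_n,y_n:n\in\Nn)^\alg.\]
Let $U\subseteq M(K_1)$ be the $Q$-span of the $\bar x_n$ and the $\bar y_n$. Since $|w_n|\leq|t|$, the elements $x_n^{1/p}$ and $y_n^{1/p}$ have norm at most $|t|^{2/p}\leq|t|$. Proposition~\ref{prop:dep}(2) gives the following.
\begin{itemize}
\item[$(*)$] Any substitution which adds to each $x_n$ and each $y_n$ an element of norm at most $|t|$ is induced by an element of $\Aut(L/K_0)$.
\end{itemize}

Suppose that an $E$-linear combination of the $\bar x_n$ and $\bar y_n$ lies in $M(K_0)$. Apply $(*)$, adding $t$ to one generator and fixing the others. The coefficient of that generator then kills $\bar t$, so it is zero. Hence the $\bar x_n$ and $\bar y_n$ form a basis of $U$, and $U$ is free and thin.

For a configuration $\bV=(V,V_1,\ldots,V_4)$, let $\lambda_\bV:U\to V$ be the $Q$-linear surjection sending both $\bar x_n$ and $\bar y_n$ to $e_n$.

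\begin{lem}\label{lem:lift}
Let $g:\bV\to\bV'$ be an isomorphism of configurations. There is $\sigma\in\Aut(L/K_0)$ such that $\sigma K_1=K_1$, $\sigma U=U$ and $\lambda_{\bV'}\circ\sigma=g\circ\lambda_\bV$ on $U$.
\end{lem}

\begin{proof}
Computing in $V'$, define $n'$ and $n''$ for each $n$ by
\[e_{n'}=\pi^{-1}(g(e_n)-e_n)=g(e_{n''}).\]
By $(*)$ there are $\sigma_1,\sigma_2\in\Aut(L/K_0)$ with
\[\sigma_1x_n=x_n+y_{n'}^{1/p},\quad\sigma_1y_n=y_n,\qquad
\sigma_2x_n=x_n,\quad\sigma_2y_n=y_n+x_{n''}^{1/p}.\]
Each of them maps $K_1$ onto $K_1$ and $U$ onto $U$. Let $\sigma=\sigma_1\sigma_2$. Then
\begin{align*}
\lambda_{\bV'}(\sigma\bar x_n)&=e_n+\pi e_{n'}=g(e_n),\\
\lambda_{\bV'}(\sigma\bar y_n)&=e_n+\pi\lambda_{\bV'}(\sigma_1\bar x_{n''})=e_n+\pi g(e_{n''})=g(e_n).\qedhere
\end{align*}
\end{proof}

\subsection{Characteristic $p$}

Starting from $K^{(0)}=K_1$, choose for $j=1,\ldots,6$ a test $\tau_j$ which is generic over $(K^{(j-1)},\{\tau_1,\ldots,\tau_{j-1}\})$, and put $K^{(j)}=K^{(j-1)}[\tau_j,U]$. Let $K_\infty=K^{(6)}$. This is a countable admissible field.

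Given a configuration $\bV$, set $V_5=0$ and $V_6=V$, and define
\[W_j(\bV)=\lambda_\bV^{-1}(V_j),\qquad
K_\bV=K_1[\tau_1,W_1(\bV)]\cdots[\tau_6,W_6(\bV)]\subseteq K_\infty.\]

\begin{prop}\label{prop:charp}
Let $\bV$ and $\bV'$ be configurations.
\begin{enumerate}
\item For each $x\in K_\infty$, the set of $\bV$ with $x\in K_\bV$ is Borel.
\item If $\bV\cong\bV'$, then $\widehat{K_\bV}$ and $\widehat{K_{\bV'}}$ are isometrically isomorphic over $C$.
\item If $\widehat{K_\bV}$ and $\widehat{K_{\bV'}}$ are isomorphic as topological fields, then $\bV\cong\bV'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $x\in K_\bV$ exactly when $x$ is algebraic over $K_1$ and finitely many $\beta(\theta a)$, where in each case $\theta$ is an entry of some $\tau_j$ and $a\in W_j(\bV)$. The space $U$ is countable, and for fixed $a\in U$ the condition $a\in W_j(\bV)$ is Borel in $\bV$.

(2) Take $\sigma$ as in Lemma~\ref{lem:lift}, so that $\sigma W_j(\bV)=W_j(\bV')$ for all $j$. Let $a$ range over a basis of $U$, and let $\theta$ range over the twelve entries of the tests. Then $\sigma a$ also ranges over a basis of $U$, and the classes $\theta\sigma a$ lie in $\cl{K_1}$. By Proposition~\ref{prop:step}(1), those coming from $\tau_j$ are $D$-linearly independent modulo $M(K^{(j-1)})$, a space which contains those coming from earlier tests. So the whole family is $D$-linearly independent modulo $M(K_1)$.

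The elements $\sigma\beta(\theta a)$ and $\beta(\theta\sigma a)$ of $L/k$ both have image $\theta\sigma a$ in $M$. By Proposition~\ref{prop:dep}(2), there is $\sigma'\in\Aut(L/K_1)$ such that
\[\sigma'\sigma\beta(\theta a)=\beta(\theta\sigma a)\]
for all these $\theta$ and $a$. Both sides are $Q$-linear in $a$, so the equality holds for all $a\in U$. Hence $\sigma'\sigma$ maps $K_\bV$ onto $K_{\bV'}$. It is isometric and fixes $K_0$, so it fixes $C$.

(3) The spaces $W_j(\bV)$ are thin and free, being subspaces of $U$. Six applications of Proposition~\ref{prop:step} give
\[R_{\tau_j}(K_\bV)=W_j(\bV)\qquad(1\leq j\leq6),\]
and likewise for $\bV'$. Apply Lemma~\ref{lem:inv} to an isomorphism of topological fields and to its inverse. We obtain a $Q$-linear bijection $M(K_\bV)\to M(K_{\bV'})$ carrying each $W_j(\bV)$ onto $W_j(\bV')$. Since $W_6(\bV)/W_5(\bV)\cong V$, it induces an isomorphism $\bV\to\bV'$.
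\end{proof}

\subsection{Untilting}\label{sec:untilt}

We now allow $C$ to have characteristic zero. We need the following properties of tilting. See \cite{Sch} and \cite{FF}, or \cite[Sections~4 and~5.2]{RKSS} for an account based on the truncations $\Oo(K)/p$ of the rings of integers.

\begin{fact}\label{fact:tilt}
Let $K$ be a perfectoid field of characteristic zero.
\begin{enumerate}
\item The tilt $K^\flat$, with ring of integers $\varprojlim_\phi\Oo(K)/p$, is a perfectoid field of characteristic $p$ with the same residue field and value group as $K$. It is functorial for continuous homomorphisms, and it is algebraically closed if and only if $K$ is.
\item There is a functorial multiplicative map $x\mapsto x^\sharp$ from $K^\flat$ to $K$ with $|x^\sharp|=|x|$. It induces a surjective ring homomorphism $\Oo(K^\flat)\to\Oo(K)/p$ with kernel $\{x:|x|\leq|p|\}$.
\item Tilting is an equivalence from the category of perfectoid field extensions of $K$ to that of perfectoid field extensions of $K^\flat$.
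\end{enumerate}
\end{fact}

By (2), $K$ is separable if and only if $\Oo(K)/p$ is countable, if and only if $K^\flat$ is separable. Also by (2), the image under $\sharp$ of a dense subfield of $K^\flat$ generates a dense subfield of $K$. In characteristic $p$ we put $K^\flat=K$.

\begin{thm}\label{thm:main}
Let $C$ be a separable algebraically closed perfectoid field of any characteristic. There are a separable complete immediate extension $C_\infty$ of $C$, and a Borel map $G\mapsto C_G$ from graphs on $\Nn$ to closed algebraically closed subfields of $C_\infty$ containing $C$, such that the following are equivalent for all graphs $G$ and $H$:
\begin{enumerate}
\item $G$ and $H$ are isomorphic;
\item $C_G$ and $C_H$ are isometrically isomorphic over $C$;
\item $C_G$ and $C_H$ are isomorphic as topological fields;
\item $C_G^\flat$ and $C_H^\flat$ are isomorphic as topological fields.
\end{enumerate}
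\end{thm}

\begin{proof}
Carry out the preceding construction over $C^\flat$, and let $G\mapsto\bV(G)$ be as in Fact~\ref{fact:LU}. Let $C_\infty$ and $C_G\subseteq C_\infty$ be the extensions of $C$ whose tilts are $\widehat{K_\infty}$ and $\widehat{K_{\bV(G)}}$. By Fact~\ref{fact:tilt}, they are separable, algebraically closed and immediate over $C$.

The field $C_G$ is the closure of the subfield generated by the $x^\sharp$ with $x\in K_{\bV(G)}$. (In characteristic $p$, read $x^\sharp=x$.) So it meets a given open set exactly when $K_{\bV(G)}$ contains one of countably many finite subsets of $K_\infty$. By Proposition~\ref{prop:charp}(1), the map $G\mapsto C_G$ is Borel.

Now (1) implies (2) by Proposition~\ref{prop:charp}(2) and Fact~\ref{fact:tilt}(3). Clearly (2) implies (3), and (3) implies (4) by functoriality. Finally, (4) implies (1) by Proposition~\ref{prop:charp}(3).
\end{proof}

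\section{Consequences}\label{sec:cons}

\subsection{The absence of invariants}

Isomorphism of countable graphs is an analytic relation which is not Borel \cite{FS}. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}
Topological isomorphism between closed algebraically closed subfields of $C_\infty$ containing $C$ is not a Borel relation. In particular, these fields are not classified by any Borel assignment of invariants whose equality is Borel, such as real numbers, sequences of real numbers or countable sets of real numbers.
\end{cor}

\begin{rem}
The complexity is no greater than that of graph isomorphism. A separable complete normed field has only countably many closed balls with radius in its value group. Equip the set of these balls with inclusion and with the relations $B_1+B_2\subseteq B_3$ and $B_1B_2\subseteq B_3$. A ball $I$ contains $0$ when $I+I\subseteq I$. The radius of $B$ is at most that of such an $I$ when $B+B'\subseteq I$ for some $B'$. So the field is recovered from the decreasing sequences of balls with radii tending to zero. Two fields are thus topologically isomorphic exactly when these countable structures are isomorphic.
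\end{rem}

\subsection{Rigid fields}

\begin{thm}\label{thm:rigid}
Every separable algebraically closed perfectoid field $C$ has a separable complete algebraically closed immediate extension $K$ with the following property. If $C$ has characteristic $p$, the continuous endomorphisms of $K$ are the $\phi^n$ for $n\in\Zz$. If $C$ has characteristic zero, the identity is the only continuous endomorphism of $K$.
\end{thm}

\begin{proof}
Suppose first that $C$ has characteristic $p$, and use the notation of Section~\ref{sec:val}. Every line $Qa\subseteq M$ is free. It is also thin, because $M(K_0)$ is a non-zero $D$-space and $D\neq Q$.

We build an increasing sequence of countable admissible fields, starting with $F_0=K_0$. At stage $n$, choose a non-zero $a_n\in M(F_n)$ and a test $\tau_n$ generic over $(F_n,\{\tau_i:i<n\})$, and put $F_{n+1}=F_n[\tau_n,Qa_n]$. Let $F=\bigcup_nF_n$. By the usual bookkeeping, we arrange that every non-zero element of $M(F)$ is some $a_n$. Proposition~\ref{prop:step} gives $R_{\tau_n}(F_j)=Qa_n$ for all $j>n$, and so $R_{\tau_n}(F)=Qa_n$.

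Let $\sigma$ be a continuous endomorphism of $K=\widehat F$. By Lemma~\ref{lem:inv}, it induces an injective $Q$-linear endomorphism of $M(F)$ which preserves every line. This endomorphism is therefore multiplication by some $q\in Q^\times$. Composing $\sigma$ with a power of $\phi$, we may assume that $q\in c+\pi\Ff_p[[\pi]]$ with $c\in\Ff_p^\times$. Then $|\sigma x-cx|\leq|x|^{1/p}$ whenever $|x|\geq1$, so $\sigma(x)/x\to c$ as $|x|\to\infty$. For any $y\in K^\times$, we get
\[\frac{\sigma(y)}{y}=\lim_{|x|\to\infty}\frac{\sigma(xy)/(xy)}{\sigma(x)/x}=1.\]
So $\sigma$ is the identity.

If $C$ has characteristic zero, apply the above to $C^\flat$ and let $K$ be the corresponding extension of $C$. A continuous endomorphism $\sigma$ of $K$ fixes $p$, so it is isometric. Its tilt is then an isometric power of Frobenius, that is, the identity. Hence $\sigma$ fixes the image of $\sharp$, which generates a dense subfield of $K$.
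\end{proof}

Let $F$ be an algebraically closed perfectoid field of characteristic $p$. The closed points of its Fargues--Fontaine curve correspond to isomorphism classes of pairs $(K,\iota)$, where $K$ is perfectoid of characteristic zero and $\iota:K^\flat\to F$ is a topological isomorphism taken up to powers of Frobenius. The residue field at such a point is $K$; see \cite{FF}.

\begin{cor}
There is a separable complete algebraically closed immediate extension $F$ of $\Cp^\flat$ such that there is no continuous homomorphism between the residue fields at two distinct closed points of the Fargues--Fontaine curve of $F$.
\end{cor}

\begin{proof}
Take $F$ from Theorem~\ref{thm:rigid}. Let $(K,\iota)$ and $(K',\iota')$ represent closed points, and let $f:K\to K'$ be a continuous homomorphism. Then $\iota'f^\flat\iota^{-1}$ is a power of Frobenius. In particular $f^\flat$ is surjective, so the closed image of $f$ is dense. Thus $f$ is an isomorphism, and the two points coincide.
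\end{proof}

\begin{cor}
There is a countable algebraically closed valued field, with residue field $\Ff_p^\alg$ and value group $\mathbb{Q}$, which has no non-trivial automorphism as a valued field.
\end{cor}

\begin{proof}
Take a countable dense algebraically closed subfield of the field given by Theorem~\ref{thm:rigid} for $C=\Cp$. Its automorphisms as a valued field are continuous, so they extend to the completion.
\end{proof}

\subsection{Residue characteristic zero}

Without Frobenius, our tests are not available. A large residue field supplies the symmetry instead, and the argument is shorter.

\begin{prop}\label{prop:zero}
Topological isomorphism of separable complete algebraically closed fields of residue characteristic zero is Borel complete, even for a suitable fixed residue field and value group.
\end{prop}

\begin{proof}
Let $k$ be the algebraic closure of $\mathbb{Q}(c_i,d_j:i,j\in\Nn)$, with the $c_i$ and $d_j$ algebraically independent, and fix an irrational $\alpha>0$. Norm $k(u,w)$ trivially on $k$, with $|u|=2$ and $|w|=2^\alpha$. Let $K_0$ be its algebraic closure and $L$ a maximal immediate extension of $K_0$. We define admissible fields and $M$ as before. Fact~\ref{fact:kap}, Lemma~\ref{lem:move} and Proposition~\ref{prop:dep} hold with the same proofs and with $D=k$, since additive polynomials are now linear.

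Call $(x,y)\in L^2$ \emph{balanced} if $|x|>1$ and $|y|=|x|^\alpha$. Call $x,x'\in L^\times$ \emph{close} if $|x'/x-1|<1$, and extend this to pairs coordinatewise. Choose a set $P\subseteq K_0^2$ of representatives for the balanced pairs up to closeness, containing all the pairs $(c_iu,d_jw)$. For $(a,b)\in\Zz^2$, call $a+b\alpha$ its \emph{weight}.

Consider an expression $f(a,b)=\sum_{r=1}^Ne_rx_r^ay_r^b$, with $N\geq1$, $e_r\in k^\times$ and distinct $(x_r,y_r)\in P$. We claim that $|f(a,b)|>1$ for some $(a,b)$ of arbitrarily small positive weight. Say $|x_1|$ is maximal among the $|x_r|$. For $(a,b)$ of positive weight, the residue of $f(a,b)/(x_1^ay_1^b)$ is the value at $(a,b)$ of a non-trivial combination of at most $N$ distinct characters $\Zz^2\to k^\times$. By Euclid's algorithm, $\Zz^2$ has bases $g,h$ of arbitrarily small positive weights. By the Vandermonde determinant, the combination cannot vanish at all the points $ig+jh$ with $1\leq i,j\leq N$. This proves the claim.

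Enumerate the pairs $(f,m)$, with $f$ as above and $m\in M(K_0)$. We choose $(a_n,b_n)\in\Zz^2$ inductively, with positive weights tending to $0$. For the $n$-th pair $(f,m)$, the claim lets us choose $(a_n,b_n)$ so that the class of $\sum_{i\leq n}f(a_i,b_i)$ differs from $m$. We then require all later weights to be so small that the sum of the whole series in $M$ still differs from $m$. For balanced $(x,y)$, put
\[S(x,y)=\sum_n\overline{x^{a_n}y^{b_n}}\in M.\]
By construction, the $S(x,y)$ with $(x,y)\in P$ lie in $\cl{K_0}$ and are $k$-linearly independent modulo $M(K_0)$. If two balanced pairs are close, then all but finitely many terms of their series agree in $M$.

Fix a lift $z_{ij}\in L$ of each $S(c_iu,d_jw)$. Let $X\subseteq\Nn\times\Nn$ be a bipartite graph without isolated vertices, and put $K_X=K_0(z_{ij}:(i,j)\in X)^\alg$. The closures $\widehat{K_X}$ form a Borel family, as before. By Proposition~\ref{prop:dep}(1), a balanced pair $(x,y)$ in $\widehat{K_X}$ satisfies $S(x,y)\in M(K_X)$ exactly when it is close to $(c_iu,d_jw)$ for some $(i,j)\in X$.

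A topological isomorphism raises all norms to a fixed power. So it preserves balanced pairs, closeness and the condition on $S$. Thus $\widehat{K_X}$ determines $X$ up to permutations of its two sides. Conversely, permutations carrying $X$ to $X'$ extend to an automorphism of $k$. This extends to an isometric automorphism of $L$ fixing $u$ and $w$, which permutes the $S(c_iu,d_jw)$ accordingly. After correcting it by Proposition~\ref{prop:dep}(2), we obtain an isometric isomorphism $K_X\to K_{X'}$.

Finally, a graph on $\Nn$ is coded by the incidence relation between its vertices and the set of its edges and singletons. So graph isomorphism reduces to isomorphism of bipartite graphs without isolated vertices.
\end{proof}

\end{document}
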